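# Exact detection limits for tests of Hardy–Weinberg equilibrium with many alleles

Claude

*Autonomous unpublished manuscript*

## Abstract

Ward and Carroll exhibited one sequence of genotype tables on which classic p-values tend to one while the root-mean-square p-value tends to zero. We determine how large a deviation from equilibrium each test can miss, over all data sets and over all populations. With $n$ individuals and $r$ alleles, the largest Euclidean deviation missed by the chi-square, likelihood-ratio, Hellinger and exact likelihood tests has order $\min(1,r/\sqrt n)$. We find the exact constant for each test when $r\to\infty$ and $r=o(\sqrt n)$. For the root-mean-square test the order is the optimal $1/\sqrt n$, whatever the number of alleles. The results hold for both plain and fully conditional p-values.

**Some Key Words:** Chi-square test; Exact tests; Hardy–Weinberg equilibrium; Power; Rare alleles; Root-mean-square; Sharp threshold.

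**Short title:** Detection limits for Hardy–Weinberg tests

## 1 Introduction

The law of Hardy (1908) and Weinberg (1908) predicts genotype proportions from allele proportions, and checking this prediction is a routine part of genetic studies. At a locus with many alleles most genotypes are rare, so the chi-square approximation is unreliable. Following Guo and Thompson (1992), one calibrates the tests by simulation instead. Ward and Carroll (2014) showed that simulation does not protect their power. Their Theorem 1 concerns a particular data set with one common allele and $n/3$ rare ones. It states that the plain p-values of the chi-square, likelihood-ratio and Hellinger statistics tend to one, while that of the root-mean-square statistic tends to zero.

Here we find the full extent of this failure. The classic tests can miss a deviation of fixed size precisely when the number of alleles is at least of order $\sqrt n$. With fewer alleles, they need in the worst case a sample larger than the root-mean-square test needs by a factor of order $r^2$, and we compute their detection limits exactly. We treat random samples as well as individual tables, so these are statements about power in the usual sense.

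Haberman (1988) showed that Pearson's test can behave badly when many expected counts are small; see also Balakrishnan and Wasserman (2019). Kim et al. (2023) constructed conditional independence problems in which the chi-square and likelihood-ratio tests, used with chi-square critical values, have vanishing power. Our main theorem gives matching upper and lower bounds for the tests calibrated by simulation. For independence in contingency tables, permutation tests based on $U$-statistics are known to attain the Euclidean rate $n^{-1/2}$ (Berrett, Kontoyiannis and Samworth, 2021; Berrett and Samworth, 2021; see also Kim, Balakrishnan and Wasserman, 2022). That rate is therefore expected of the root-mean-square test. What we add there is a finite-sample bound with the best exponent.

Sections 2 and 3 fix the model and the tests, and Section 4 gives an example that can be checked by hand. Section 5 states the theorems, and Section 6 discusses their scope. All proofs are in the **Supplementary Material**.

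## 2 Hardy–Weinberg equilibrium: set-up and notation

A locus with alleles $1,\dots,r$ has $d=r(r+1)/2$ genotypes $g=\{j,k\}$, which we also call *cells*. A *population* is a probability vector $p=(p_g)$. Its allele proportions and the associated equilibrium proportions are
$$\theta_j(p)=p_{jj}+\tfrac12\sum_{k\ne j}p_{jk},\qquad q_{jk}(\theta)=(2-\delta_{jk})\theta_j\theta_k .$$
Its *deviation* from equilibrium is the Euclidean distance $\Delta(p)=\|p-q(\theta(p))\|$.

A *data set* is a vector of genotype counts $(n_g)$ with total $n$. We write $a_j$ for its allele counts and $m_{jk}=(2-\delta_{jk})a_ja_k/(4n)$ for its model counts. Its deviation is
$$\Delta=n^{-1}\Big\{\sum_g(n_g-m_g)^2\Big\}^{1/2}.$$
Alleles may have frequency zero, so $r$ is an upper bound on the number present. Cells with $m_g=0$ contribute nothing to any statistic.

## 3 Testing Hardy–Weinberg equilibrium

### 3.1 Goodness-of-fit statistics and p-values

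For $\lambda>-1$, the statistic of Cressie and Read (1984) is $S_\lambda=\sum_g\phi_\lambda(n_g,m_g)$, with *cell score*
$$\phi_\lambda(x,m)=mf_\lambda(x/m),\qquad f_\lambda(y)=\frac{2\{y^{\lambda+1}-1-(\lambda+1)(y-1)\}}{\lambda(\lambda+1)},$$
and $f_0(y)=2(y\log y-y+1)$. The values $\lambda=1,0,-1/2$ give Pearson's $X^2$, the likelihood-ratio statistic $G^2$ and the Hellinger statistic $H^2$. The negative log-likelihood is
$$L=-\log\Big\{n!\prod_g (m_g/n)^{n_g}/n_g!\Big\}.$$
With $\ell(x,m)=m-x\log m+\log x!$, we assign to $L$ the cell score
$$\phi_L(x,m)=2\ell(x,m)-2\ell(\lfloor m\rfloor,m)\ge0 .$$
We call $L$ and the $S_\lambda$ with $-1<\lambda\le1$ the *classic statistics*. The root-mean-square statistic is $F=\Delta/\sqrt d$.

The p-value $P_S$ of a statistic $S$ is the probability that a simulated data set, compared with its own model counts, gives a value at least as large as the observed one. There are two ways to simulate.

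- The *plain* experiment draws $n$ independent genotypes from $(m_g/n)$.
- The *fully conditional* experiment pairs the $2n$ observed gene copies uniformly at random.

The fully conditional test based on $L$ is the exact test of Guo and Thompson (1992). Given its simulated allele counts, the plain experiment is itself a fully conditional experiment.

### 3.2 The detection radius

Fix a level $\alpha$ and a target power $\beta$, both in $(0,1)$. For given $n$ and $r$, define
$$\rho_S^{\rm data}=\sup\{\Delta:\ \text{data sets with }P_S>\alpha\},\qquad
\rho_S^{\rm pop}=\sup\{\Delta(p):\ \mathrm{pr}_p(P_S\le\alpha)\le\beta\}.$$
The first is the largest observed deviation that the test can accept. The second is the largest true deviation against which its power can be at most $\beta$.

## 4 A numerical example

Take $n=10{,}000$. Let $4975$ individuals have genotype $\{1,1\}$, another $4975$ have genotype $\{2,2\}$, and none have genotype $\{1,2\}$. Each of the other $50$ carries an allele seen only once, paired with allele 1 in half of the cases and with allele 2 in the rest. About $4975$ heterozygotes are missing, and $X^2\approx10{,}000$.

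A random pairing that joins two of the rare copies has $X^2>19{,}998$ from that cell alone. By Bonferroni's inequality, Pearson's fully conditional p-value is at least
$$\frac{1225}{19999}-\binom{1225}{2}\frac1{19999\cdot19997}>0.059 .$$
So Pearson's test accepts equilibrium at the 5% level. In contrast, $\Delta^2>0.37$, and Markov's inequality with (S.7) below already gives $P_F\le5/(n\Delta^2)<0.002$.

## 5 An asymptotic power analysis

Let $Y_\mu$ be a Poisson variable with mean $\mu$. For a cell score $\phi$, put $\Psi(\mu)=E\phi(Y_\mu,\mu)$. For classic statistics other than $X^2$, define
$$\kappa^{\rm data}=\sup_{\mu>0,\ y\in\{0,1,\dots\}}\{\Psi(\mu)-\phi(y,\mu)\},\qquad
\kappa^{\rm pop}=\sup_{\mu>0,\ \nu\ge0}\{\Psi(\mu)-E\phi(Y_\nu,\mu)\}.$$
These constants are positive and finite. They measure how far one cell can fall below its average null score. For $X^2$, define instead
$$\kappa^{\rm data}=\kappa^{\rm pop}=\kappa_\alpha=\max\Big\{1,\ \frac{-1}{\log(1-\alpha)}\Big\}.$$
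For example, $\kappa_{0.05}\approx19.5$ and $\kappa_{0.01}\approx99.5$.

**Theorem 1.** *Fix $\alpha,\beta\in(0,1)$, a classic statistic $S$ and either type of p-value. Let $(\rho,\kappa)$ be $(\rho_S^{\rm data},\kappa^{\rm data})$ or $(\rho_S^{\rm pop},\kappa^{\rm pop})$, and let $n,r\to\infty$.*

*(a) Whatever the relative growth of $n$ and $r$, we have $\rho^2\asymp\min(1,d/n)$.*

*(b) If $d/n\to0$, then*
$$\rho^2\sim\frac38\,\kappa\,\frac dn .$$

*(c) If $d/n\to\infty$, and $S$ is $L$ or $S_\lambda$ with $0\le\lambda\le1$, then $\rho$ tends to the supremum of $\Delta(p)$ over all populations with finitely many alleles.*

The proof also locates the threshold for the behaviour found by Ward and Carroll.

**Corollary 1.** *Let $n,r\to\infty$. For an absolute constant $c>0$, there are data sets with $\Delta^2\ge c\min(1,d/n)$ on which both p-values of each of $X^2,G^2,H^2,L$ tend to one, while eventually $P_F\le e^{-c\min(n,d)}$. If instead $n\Delta^2/d\to\infty$, every classic p-value tends to zero. Both statements also hold, in probability, for random samples from populations. In particular, a classic p-value can tend to one with the deviation bounded away from zero if and only if $\liminf r/\sqrt n>0$.*

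The root-mean-square test pays no price for the number of alleles.

**Theorem 2.** *There is an absolute constant $C$ such that, for all $n$, $r$ and data sets, both p-values satisfy*
$$P_F\le\exp\Big\{-\frac{4(\sqrt n\,\Delta-C)_+^2}{3+C\Delta}\Big\}.\tag{1}$$
*For fixed $\alpha<\beta$, both radii of $F$ are $O(n^{-1/2})$ uniformly in $r\ge2$, and no test of level $\alpha$ has a population radius of smaller order. If $\beta$ is fixed, $\alpha\to0$ and $\log(1/\alpha)=o(n)$, both squared radii of $F$ are at most*
$$\{\tfrac34+o(1)\}\log(1/\alpha)/n .$$
*No test of level $\alpha$ achieves a constant smaller than $3/4$ for the population radius.*

The remaining Cressie–Read statistics do worse than the classic ones.

**Proposition 1.** *Fix $\lambda>1$, $\alpha\in(0,1-1/e]$ and $\beta\in(0,1)$. If $r\to\infty$ and $d^\lambda=o(n)$, then both radii of $S_\lambda$, for both p-values, satisfy*
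$$\rho^2\sim\frac{3}{4\lambda(\lambda+1)}\,\frac{(\kappa_\alpha d)^\lambda}{n}.$$

Finally, we return to Ward and Carroll's *Common Allele* data set. It has $R$ rare alleles and $n=3R$, with $n_{11}=R$, $n_{1k}=2$ for every rare allele $k$, and all other counts zero.

**Proposition 2.** *For the Common Allele data set, as $R\to\infty$, both p-values of $L$ and of every $S_\lambda$ with $\lambda>-1$ tend to one. Both p-values of $F$ tend to zero exponentially in $n$.*

## 6 Concluding Remarks

Rare genotypes can lower a classic statistic, relative to its null distribution, by an amount proportional to their number. Theorem 1 says exactly how much signal among the common genotypes this can cancel. In the extremal examples for part (b), the deviation lies essentially in three common genotypes, so it has the same order in total variation.

These are worst-case results, and the classic tests can still be better against particular alternatives such as inbreeding. When $d\asymp n$, and when $d/n\to\infty$ with $\lambda<0$, we have determined the order of the radius but not its constant.

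## References

Balakrishnan, S. and Wasserman, L. (2019). Hypothesis testing for densities and high-dimensional multinomials: sharp local minimax rates. *Ann. Statist.* **47**.

Bénasséni, J. (2012). A new derivation of eigenvalue inequalities for the multinomial distribution. *J. Math. Anal. Appl.* **393**.

Berrett, T. B., Kontoyiannis, I. and Samworth, R. J. (2021). Optimal rates for independence testing via $U$-statistic permutation tests. *Ann. Statist.* **49**.

Berrett, T. B. and Samworth, R. J. (2021). USP: an independence test that improves on Pearson's chi-squared and the $G$-test. *Proc. R. Soc. A* **477**.

Cressie, N. and Read, T. R. C. (1984). Multinomial goodness-of-fit tests. *J. R. Statist. Soc. B* **46**.

Freedman, D. A. (1975). On tail probabilities for martingales. *Ann. Probab.* **3**.

Fu, W., Han, Y., Wang, G., Yan, J., Zhang, P. and Zhou, Z. (2026). Sharp small-deviation inequalities for sums of independent nonnegative random variables. arXiv:2607.23980.

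Guo, S. W. and Thompson, E. A. (1992). Performing the exact test of Hardy–Weinberg proportion for multiple alleles. *Biometrics* **48**.

Haberman, S. J. (1988). A warning on the use of chi-squared statistics with frequency tables with small expected cell counts. *J. Amer. Statist. Assoc.* **83**.

Hardy, G. H. (1908). Mendelian proportions in a mixed population. *Science* **28**.

Holst, L. (1972). Asymptotic normality and efficiency for certain goodness-of-fit tests. *Biometrika* **59**.

Kim, I., Balakrishnan, S. and Wasserman, L. (2022). Minimax optimality of permutation tests. *Ann. Statist.* **50**.

Kim, I., Neykov, M., Balakrishnan, S. and Wasserman, L. (2023). Conditional independence testing for discrete distributions: beyond $\chi^2$- and $G$-tests. arXiv:2308.05373.

Levene, H. (1949). On a matching problem arising in genetics. *Ann. Math. Statist.* **20**.

Łuczak, T., Mieczkowska, K. and Šileikis, M. (2017). On maximal tail probability of sums of nonnegative, independent and identically distributed random variables. *Statist. Probab. Lett.* **129**; arXiv:1602.03547.

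Morris, C. (1975). Central limit theorems for multinomial sums. *Ann. Statist.* **3**.

Pinelis, I. (1994). Optimum bounds for the distributions of martingales in Banach spaces. *Ann. Probab.* **22**.

Ward, R. and Carroll, R. J. (2014). Testing Hardy–Weinberg equilibrium with a simple root-mean-square statistic. *Biostatistics* **15**; arXiv:1210.7052.

Weinberg, W. (1908). Über den Nachweis der Vererbung beim Menschen. *Jahresh. Ver. Vaterl. Naturkd. Württemb.* **64**.

---

# Supplementary Material

The proof of Theorem 1 balances two quantities. A small deviation $\Delta$ adds at least about $\frac83n\Delta^2$ to a classic statistic, using only $o(d)$ cells. The other cells can offset at most about $\kappa d$. A single family of examples attains both extremes.

Constants $c,C$ may change between occurrences and may depend on parameters that are held fixed. Unless stated otherwise, limits are taken as $n,r\to\infty$ along arbitrary sequences of data sets or populations, so they are uniform over these. Capitals $N_g,A_j,M_g$ denote the genotype, allele and model counts of a random or simulated data set.

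## S.1 A variance inequality

For $x,y\in\mathbb R^r$, define $b(x,y)\in\mathbb R^d$ by $b_{jj}=x_jy_j$ and $b_{jk}=x_jy_k+x_ky_j$ for $j\ne k$. Then $q(\theta)=b(\theta,\theta)$, and $b(e_j,e_k)$ is the indicator of the cell $\{j,k\}$. Identify $u\in\mathbb R^d$ with the symmetric matrix $U=(u_{jk})$. We have
$$\langle u,b(x,y)\rangle=x^TUy,\qquad \operatorname{tr}U^2\le2\|u\|^2,\qquad \|b(x,y)\|\le\min\{\|x\|_1\|y\|_1,\ \sqrt2\|x\|\|y\|\}.$$

For a sample from $p$, the empirical genotype and allele proportions each have mean squared Euclidean error at most $1/n$. Since $q(\hat\theta)-q(\theta)=b(\hat\theta-\theta,\hat\theta+\theta)$, this and Markov's inequality give, for every statistic $S$,
$$E|\Delta-\Delta(p)|\le\frac4{\sqrt n},\qquad \rho_S^{\rm pop}\le\rho_S^{\rm data}+\frac4{(1-\beta)\sqrt n}.\tag{S.1}$$

**Lemma 1.** *If $I,J$ are independent alleles with law $\theta$, then*
$$E\langle u,b(e_I-\theta,e_J-\theta)\rangle^2\le\tfrac38\|u\|^2 .$$

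*Proof.* The left side equals $\operatorname{tr}(\Sigma U\Sigma U)$, where $\Sigma=\operatorname{diag}(\theta)-\theta\theta^T$. This trace is monotone in $\Sigma\succeq0$ for the semidefinite order. Arrange that $\theta_1\ge\theta_2\ge\cdots$, and put $\varepsilon=1-\theta_1-\theta_2$.

Suppose that $\varepsilon\le1/4$. For $x\in\mathbb R^r$, let $s=(x_1+x_2)/2$ and $y=(x_1-x_2)/2$. Using $(x_k-s)^2\le\frac32x_k^2+3s^2$ for $k\ge3$, we obtain
$$x^T\Sigma x\le\sum_j\theta_j(x_j-s)^2\le(1-4\varepsilon)y^2+\tfrac32\varepsilon\|x\|^2 .$$
Thus $\Sigma\preceq c_1vv^T+c_2\,\mathrm{Id}$, where $v=e_1-e_2$, $c_1=(1-4\varepsilon)/4$ and $c_2=3\varepsilon/2$. Now
$$(v^TUv)^2=(u_{11}-2u_{12}+u_{22})^2\le6\|u\|^2,$$
$$\|Uv\|^2=(u_{11}-u_{12})^2+(u_{12}-u_{22})^2+\sum_{k\ge3}(u_{1k}-u_{2k})^2\le3\|u\|^2 .$$
The trace is therefore at most
$$(6c_1^2+6c_1c_2+2c_2^2)\|u\|^2=(\tfrac38-\tfrac34\varepsilon+\tfrac32\varepsilon^2)\|u\|^2\le\tfrac38\|u\|^2 .$$

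Suppose that $\varepsilon>1/4$. It suffices to show that the largest eigenvalue $\sigma$ of $\Sigma$ is at most $2/5$, because the trace is at most $2\sigma^2\|u\|^2$. (See Bénasséni, 2012, for related eigenvalue bounds.) Assume that $\sigma>2/5$, so that $\sigma>\theta_2$. An eigenvector satisfies $\sum_jx_j=0$ and $(\theta_j-\sigma)x_j=\theta_j\bar x$, where $\bar x=\sum_j\theta_jx_j$. These equations force $\bar x\ne0$, and hence
$$0<\frac{\theta_1}{\theta_1-\sigma}=\sum_{j\ge2}\frac{\theta_j}{\sigma-\theta_j}\le\frac{1-\theta_1}{\sigma-\theta_2}.$$
It follows that $\sigma\le\theta_1(1-\theta_1+\theta_2)\le\theta_1(7/4-2\theta_1)\le49/128<2/5$, a contradiction. ∎

## S.2 Proof of Theorem 2

**1. The tail bound.** It is enough to bound $\mathrm{pr}(\|N-m\|\ge n\Delta)$ in the conditional experiment, for arbitrary allele counts and arbitrary $\Delta\ge0$. Reveal the pairs one at a time. When $k$ pairs remain, let $\theta$ be the allele proportions among the remaining copies, $(I,J)$ the next pair, and $\theta'$ the proportions afterwards. Put $w=(e_I+e_J)/2$ and $D_k=b(e_I-\theta,e_J-\theta)$.

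For $k\ge2$ we have $\theta'=\theta-(w-\theta)/(k-1)$, so
$$b(e_I,e_J)+(k-1)q(\theta')-kq(\theta)=D_k+\frac{b(w-\theta,w-\theta)}{k-1}.$$
For $k=1$ we have $b(e_I,e_J)-q(\theta)=D_1$. Summing these identities gives
$$\Big\|N-m-\sum_kD_k\Big\|\le C\log(en).$$

We have $\|D_k\|\le4$. Given the past, the law of $(I,J)$ is within total variation distance $1/(2k)$ of $\theta\otimes\theta$. By Lemma 1, for $\|u\|\le1$ the variable $\langle u,D_k\rangle$ has conditional mean $O(1/k)$ and conditional second moment at most $3/8+C/k$.

We now smooth the norm, a standard device for vector martingales (compare Pinelis, 1994). Let $G(x)=(\|x\|^2+n)^{1/2}$. Concavity of the square root gives
$$G(x+D_k)\le G(x)+\langle x/G(x),D_k\rangle+8/\sqrt n .$$
Apply this to the successive partial sums of the $D_k$, and centre the inner products. We find that $\|N-m\|\le C\sqrt n+Z$, where $Z$ is a sum of martingale differences bounded by $8$ whose conditional variances total at most $V=3n/8+C\log(en)$.

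Freedman's (1975) inequality states that such a sum satisfies
$$\mathrm{pr}(Z\ge y)\le\exp\{-y^2/(2V+16y/3)\}\qquad(y>0).$$
Take $y=n\Delta-C\sqrt n$, with $C\ge1$. If $y>0$, then $\log(en)\le2n\Delta$, and (1) follows. Otherwise (1) is trivial.

**2. The radii of $F$.** If $P_F>\alpha$, then (1) gives
$$\sqrt n\,\Delta\le C+\tfrac12\{(3+C\Delta)\log(1/\alpha)\}^{1/2}.$$
We always have $\Delta\le\sqrt2$, so the same inequality shows that $\Delta\to0$ when $\log(1/\alpha)=o(n)$. Together with (S.1), this proves both upper bounds.

**3. Optimality.** On the cells $\{1,1\},\{1,2\},\{2,2\}$, let
$$p^{(t)}=\tfrac14(1+t,\ 2-2t,\ 1+t),\qquad \Delta(p^{(t)})^2=\tfrac38t^2 .\tag{S.2}$$
Under $p^{(t)}$, the sample log-likelihood ratio $\Lambda$ against $p^{(0)}$ has mean $n\{t^2/2+O(t^4)\}$ and variance $O(nt^2)$. A test of level $\alpha$ has power at most $\alpha e^y+\mathrm{pr}(\Lambda>y)$ for every $y$.

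For fixed $\alpha<\beta$, choose $y>0$ with $\alpha e^y<\beta$ and take $nt^2$ to be a small constant. The power is then at most $\beta$. For $\alpha\to0$, fix a small $\eta>0$ and take $nt^2=2(1-2\eta)\log(1/\alpha)$ and $y=(1-\eta)\log(1/\alpha)$. The power then tends to zero by Chebyshev's inequality. ∎

## S.3 The classic statistics under the null hypothesis

### Cell scores

For integers $x\ge0$ and reals $m>0$, write $z=2(\sqrt x-\sqrt m)$ and $Q=(x-m)^2/m$. Every classic cell score has the following properties.

- **(P1)** $\max(0,cz^2-C)\le\phi\le C(1+Q)$.
- **(P2)** $\phi-z^2\to0$ as $m\to\infty$ with $z$ bounded.
- **(P3)** Unless the statistic is $X^2$, for each $\eta>0$ we have $\phi\le\eta x^2/m+C_\eta m$ whenever $m<1$.

For $\phi_\lambda$, these follow from $c(\sqrt y-1)^2\le f_\lambda(y)\le C(y-1)^2$, from $f_\lambda''(1)=2$, and from $f_\lambda(y)=o(y^2)$ at infinity when $\lambda<1$.

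For $L$, put $\omega(x)=2\log(x!\,e^x/x^x)\in[0,2x]$ and $\psi(m)=2\ell(\lfloor m\rfloor,m)\ge0$. Then $\phi_L=\phi_0+\omega(x)-\psi(m)$. By Stirling's formula, $\omega(y)$ and $\psi(y)$ both equal $\log(1+2\pi y)+O\{1/(1+y)\}$. Consequently
$$|\phi_L-\phi_0|\le C(1+|z|),\tag{S.3}$$
and the difference tends to zero in the limit of (P2). This gives (P1) and (P2). For $m<1$ we have $\phi_L=2x\log(1/m)+2\log x!\le2x\log(x/m)$, which gives (P3).

Call a function of $(x,m)$ *regular* if it is bounded and uniformly continuous in $(\sqrt x,\sqrt m)$. By (P1) and (P2), the truncation $\phi^T=\min(\phi,T)$, extended by continuity to $m=0$, is regular. Except for $X^2$, the function $\Psi$ is continuous on $[0,\infty)$ with $\Psi(0)=0$, and it tends to $1$ at infinity. This follows from (P1)–(P3), the central limit theorem and
$$E(Y_m-m)^4/m^2=3+1/m.\tag{S.4}$$
So $\Psi$ is regular too.

### Poisson approximation

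Comparing sparse multinomial counts with independent Poisson variables is classical (Holst, 1972; Morris, 1975). We need a version with estimated model counts and no assumption on the allele frequencies.

**Lemma 2.** *Let $N$ be a sample from $p$, with $\nu=np$ and $\mu=nq(\theta(p))$. Alternatively, let $N$ come from the conditional experiment, with $\nu=\mu=m$. For a fixed regular function $\chi$ and any nonrandom set $\mathcal G$ of cells,*
$$E\Big|\sum_{g\in\mathcal G}\chi(N_g,M_g)-\sum_{g\in\mathcal G}E\chi(Y_{\nu_g},\mu_g)\Big|=o(d).$$

*Proof.* Let $\theta$ be the allele proportions of $\nu/n$. The Hellinger affinity of $q(\theta)$ and $q(\theta')$ is the square of that of $\theta$ and $\theta'$. Also $\operatorname{var}A_j\le2EA_j$. Hence
$$\sum_g(\sqrt{M_g}-\sqrt{\mu_g})^2\le\sum_j\big(\sqrt{A_j}-\sqrt{2n\theta_j}\big)^2,\qquad E\sum_j\big(\sqrt{A_j}-\sqrt{2n\theta_j}\big)^2\le2r.\tag{S.5}$$

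We next couple $N$ with independent Poisson variables $Y_g$ of means $\nu_g$. For a sample, replace the sample size by a Poisson variable of mean $n$. This gives $E|N_g-Y_g|\le\sqrt{\nu_gp_g}$.

For the conditional experiment, first draw $2n$ independent alleles from $\theta$, with counts $A'_j$. Select $(A'_j-a_j)_+$ copies of each allele $j$ at random, and relabel the selected copies at random so that the counts become $a_j$. The list of old and new labels is exchangeable given $A'$. Pairing consecutive positions therefore produces a plain table $N'$ from the old labels and a conditional table $N$ from the new ones. Counting the pairs that contain a relabelled copy gives, for $g=\{j,k\}$,
$$E|N_g-N'_g|\le\frac{E\{|A'_j-a_j|(A'_k+a_k)+|A'_k-a_k|(A'_j+a_j)\}}{2n-1}\le C\sqrt{m_g}\,\big(\sqrt{\theta_j}+\sqrt{\theta_k}\big).$$
The last step is the Cauchy–Schwarz inequality. Now couple $N'$ with Poisson variables as before.

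In both cases $\sum_{\nu_g>0}E|N_g-Y_g|/\sqrt{\nu_g}\le Cr^{3/2}=o(d)$, and $N_g=Y_g=0$ when $\nu_g=0$. For any $K\ge1$,
$$E\min\big(1,|\sqrt{N_g}-\sqrt{Y_g}|\big)\le4/K+\sqrt{2K}\,E|N_g-Y_g|/\sqrt{\nu_g}.$$
For $\nu_g\le K$ this holds because the counts are integers. For $\nu_g>K$ it follows from $\mathrm{pr}(Y_g<\nu_g/2)\le4/K$. The sum of the left sides is therefore $o(d)$.

By regularity and (S.5), replacing $\chi(N_g,M_g)$ by $\chi(Y_g,\mu_g)$ now costs $o(d)$ in mean. The new sum has independent bounded terms, so its variance is $O(d)$. ∎

### Null distributions

Write $S=\sum_g\phi(n_g,m_g)$, and let $S^*$ be its simulated value. For $L$ we have
$$2L=\sum_g\phi_L(n_g,m_g)+\sum_g\psi(m_g)-\omega(n),$$
so in that case we add $\sum_g\{\psi(M_g)-\psi(m_g)\}$ to $S^*$. The p-value is then always $\mathrm{pr}(S^*\ge S)$. The function $\psi$ is continuous, with derivative $2(1-\lfloor m\rfloor/m)$ off the integers, so it is Lipschitz in $\sqrt m$. By (S.5), the added term has mean absolute value $O(r^{3/2})=o(d)$.

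In the conditional experiment, any $l$ specified disjoint pairs of copies are all formed with probability
$$\pi_l=\{(2n-1)(2n-3)\cdots(2n-2l+1)\}^{-1}.$$
This yields the factorial moments (compare Levene, 1949). In particular, for distinct cells and $i,l\in\{1,2\}$,
$$E\{(N_g)_i(N_{g'})_l\}\le(1+C/n)\,E(N_g)_i\,E(N_{g'})_l,\tag{S.6}$$
and $E(N_g)_l\le C_lm_g^l$ for every fixed $l$.

Put $v=2n$ and $Q_g=(N_g-m_g)^2/m_g$. For $j\ne k$ and $m_{jk}>0$, the first two moments give
$$EQ_{jk}=\frac v{v-1}\Big(1+\frac{1-a_j-a_k}{v-3}\Big)+\frac{(2v+3)a_ja_k}{v(v-1)(v-3)}\le\frac{v(v-2)}{(v-1)(v-3)},$$
since $a_ja_k\le v(a_j+a_k)/4$. For a homozygous cell we have $m_g\le v/2$ and
$$m_g-\tfrac12\le EN_g\le\frac{v\,m_g}{v-1},\qquad E(N_g)_2\le\frac{v^2m_g^2}{(v-1)(v-3)}.$$
Thus, for $n\ge10$,
$$EQ_g\le5\ \text{ for all cells},\qquad EQ_g\le1+C/n\ \text{ for heterozygous cells}.\tag{S.7}$$

**Lemma 3.** *(i) In the conditional experiment, $\sum_{m_g\ge\eta}(Q_g-1)=o_P(d)$ for fixed $\eta>0$.*

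*(ii) For a classic statistic other than $X^2$, both experiments give $S^*=\sum_g\Psi(m_g)+o_P(d)$.*

*Proof.* Begin with the conditional experiment. By (S.4), the Poisson mean of $\min(Q,T)$ lies in $[1-C_\eta/T,1]$ when $m\ge\eta$. Apply Lemma 2 to this truncation and subtract from (S.7). There are only $r$ homozygous cells, so
$$E\sum_{m_g\ge\eta}(Q_g-T)_+\le C_\eta d/T+o(d).$$
Letting $T\to\infty$ proves (i).

By (P1), the same estimate lets us replace $\phi$ by $\phi^T$ on these cells, and (S.4) does the same for the Poisson means. Lemma 2 then gives (ii) for the sum over cells with $m_g\ge\eta$. On the other cells, (P3) shows that $E\phi(N_g,m_g)$ and $\Psi(m_g)$ tend uniformly to zero as $\eta\to0$.

In the plain experiment, conditioning on the simulated allele counts gives $S^*=\sum_g\Psi(M_g)+o_P(d)$. Now apply Lemma 2 to $\Psi$. ∎

Pearson's statistic need not concentrate, because a single very rare genotype can contribute an amount of order $d$. To bound its tail we use Theorem 1.1 of Fu et al. (2026). It states that a sum $Z$ of $k$ independent nonnegative variables with means at most one satisfies
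$$\mathrm{pr}(Z<EZ+\delta)\ge\{1-1/(k+\delta)\}^k\qquad(\delta\ge1).$$
Let $W\ge0$ be infinitely divisible with $EW\le1$. Taking $Z=kW$ and $\delta=k(x-1)$, and letting $k\to\infty$, gives
$$\mathrm{pr}(W\ge x)\le1-e^{-1/x}\qquad(x>1).\tag{S.8}$$
Levels $\alpha\le1-e^{-1/2}$ require only $x\ge2$. In that range (S.8) already follows from the result of Łuczak, Mieczkowska and Šileikis (2017) for identically distributed summands.

**Lemma 4.** *(i) In the conditional experiment, fix $K$, let $\mathcal G$ be a set of cells with $0<m_g\le K/d$, and let $w_g\in[0,1]$. Then*
$$E\prod_{g\in\mathcal G}(1-w_g)^{N_g}=\exp\Big(-\sum_{g\in\mathcal G}w_gm_g\Big)+o(1).$$

*(ii) For Pearson's statistic and fixed $x>1$, both experiments give $\mathrm{pr}(S^*\ge xd)\le1-e^{-1/x}+o(1)$.*

*Proof.* (i) Give weight $w_g$ to each pair of copies of type $g\in\mathcal G$, and weight zero to other pairs. Put $\Lambda=\sum w_gm_g\le K$. Homozygous cells account for at most $Kr/d=o(1)$ of $\Lambda$, so the total weight of all pairs is $2n\{\Lambda+o(1)\}$.

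If $\{j,k\}\in\mathcal G$, then $a_k\le a_ja_k\le4nK/d$. The pairs containing any one copy therefore have total weight at most $4nKr/d=o(n)$, so overlapping pairs are negligible. Since $\pi_l\sim(2n)^{-l}$, the $l$th elementary symmetric function of the weights of the formed pairs has mean $\Lambda^l/l!+o(1)$. The Bonferroni inequalities give (i).

(ii) By uniformity, it suffices to treat the conditional experiment. Fix $K\ge1$ and $\eta\in(0,x-1)$. Split the cells with $m_g>0$ into
$$\mathcal G_1=\{m_g\ge1\},\qquad\mathcal G_2=\{K/d<m_g<1\},\qquad\mathcal G_3=\{m_g\le K/d\}.$$
By Lemma 3, $\mathcal G_1$ contributes $|\mathcal G_1|+o_P(d)$.

The contribution of $\mathcal G_2$ has mean at most $|\mathcal G_2|+o(d)$. On these cells $EN_g^4\le Cm_g$. Apply (S.6) separately to $\sum N_g^2/m_g$ and $\sum N_g$. The variance of the contribution is then at most
$$C\sum_{\mathcal G_2}1/m_g+Cd^2/n\le Cd^2(1/K+1/n),$$
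with $C$ independent of $K$.

On $\mathcal G_3$, all counts are at most one with probability tending to one, since $\sum m_g^2\le K^2/d$. The contribution is then at most $K+\sum N_g/m_g$. Put $y_g=\min\{1/(dm_g),x\}\in[1/K,x]$.

Pass to a subsequence along which $(|\mathcal G_1|+|\mathcal G_2|)/d\to b_0$ and the measures with mass $m_g$ at $y_g$, for $g\in\mathcal G_3$, converge weakly. Part (i), applied to Laplace transforms, shows that $b_0+\sum_{\mathcal G_3}y_gN_g$ converges in law to a shifted compound Poisson variable. That variable has mean at most one, because $m_gy_g\le1/d$. Chebyshev's inequality and (S.8) now give
$$\limsup\mathrm{pr}(S^*\ge xd)\le1-e^{-1/(x-\eta)}+C/(K\eta^2).$$
Let $K\to\infty$ and then $\eta\to0$. ∎

## S.4 Proof of Theorem 1: upper bounds

**Lemma 5.** *Let $\mathcal H$ be a set of alleles, and let $\mathcal B$ be the set of cells that meet $\mathcal H$. Let $\Delta_{\mathcal H}$ be the norm of $\delta_g=(n_g-m_g)/n$ restricted to the cells contained in $\mathcal H$. For every $\lambda>-1$ there is a constant $C$ such that*
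$$\sum_{g\in\mathcal B}\phi_\lambda(n_g,m_g)\ge\tfrac83n\Delta_{\mathcal H}^2(1-C\Delta_{\mathcal H}).$$

*Proof.* We may assume that $\Delta_{\mathcal H}$ is positive and small. Let $u$ be the restriction of $\delta/\Delta_{\mathcal H}$ to the cells contained in $\mathcal H$. Let $w$ be the observed total frequency of $\mathcal H$, and $\pi$ the observed allele law conditioned on $\mathcal H$. Put $l_j=e_j^TU\pi-\frac12\pi^TU\pi$ for $j\in\mathcal H$ and $l_j=0$ otherwise. Define
$$h_{jk}=u_{jk}-w(l_j+l_k).$$
Then $h$ vanishes off $\mathcal B$, and $|h_g|\le4$. The observed and model counts have the same allele totals, so $\sum_gh_g\delta_g=\Delta_{\mathcal H}$.

Let $I,J$ be independent with law $\pi$. Put $V_1=E(l_I+l_J)^2$ and $V_2=E(u_{IJ}-l_I-l_J)^2$. Then $V_1\ge2El_I^2$. Orthogonality gives $V_1+V_2=Eu_{IJ}^2\le1$, and Lemma 1 gives $V_2\le3/8$. Therefore
$$\begin{aligned}\frac1n\sum_gm_gh_g^2&=w^2\{V_2+(1-w)^2V_1\}+2w^3(1-w)El_I^2\\&\le w^2\{V_2+(1-w)V_1\}\le w^2(1-\tfrac58w)\le\tfrac38 .\end{aligned}$$

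Convexity and Taylor expansion at $1$ give $f_\lambda(y)\ge2s(y-1)-s^2-C|s|^3$ for all $y\ge0$ and all small $|s|$. Take $y=n_g/m_g$ and $s=\frac83\Delta_{\mathcal H}h_g$, multiply by $m_g$, and sum over $\mathcal B$. ∎

**1. Part (a).** In every cell,
$$n\delta_g^2=\tfrac14z_g^2\big(\sqrt{n_g/n}+\sqrt{m_g/n}\big)^2.\tag{S.9}$$
By (P1), it follows that $n\Delta^2\le\sum_gz_g^2\le C(S+d)$. By (P1) and (S.7), $E|S^*|\le Cd$. So $P_S>\alpha$ implies
$$S=O(d),\qquad \sum_gz_g^2=O(d),\qquad n\Delta^2=O(d).\tag{S.10}$$
With $\Delta\le\sqrt2$ and (S.1), this proves the upper bound in (a).

From now on in this section, let $d=o(n)$. Then $P_S>\alpha$ implies $\Delta\to0$.

**2. Part (b) for Pearson's statistic.** If $x>\kappa_\alpha$, then $x>1$ and $1-e^{-1/x}<\alpha$. By Lemma 4, $P_S>\alpha$ eventually implies $X^2\le xd$. Lemma 5, applied to the set of all alleles, gives $\frac83n\Delta^2\le\{x+o(1)\}d$. The bound for populations follows from (S.1).

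**3. Part (b) for the other statistics: data sets.** Suppose that $P_S>\alpha$. Let $\mathcal H$ consist of the $\lceil\sqrt r\rceil$ most frequent alleles, so that $|\mathcal B|=o(d)$. A cell not contained in $\mathcal H$ has $n_g/n\le2/\sqrt r$ and $m_g/n\le2/\sqrt r$. By (S.9) and (S.10), $n\Delta_{\mathcal H}^2=n\Delta^2-o(d)$.

Lemma 5 now shows that $\mathcal B$ contributes at least $\frac83n\Delta^2-o(d)$ to $S$. This holds for $L$ too, by (S.3) and $\sum_{\mathcal B}(1+|z_g|)=o(d)$. For fixed $T$, the other cells contribute at least $\sum_g\phi^T(n_g,m_g)-T|\mathcal B|$. On the other hand, Lemma 3 gives $S\le\sum_g\Psi(m_g)+o(d)$. Hence
$$\tfrac83n\Delta^2\le\sum_g\{\Psi(m_g)-\phi^T(n_g,m_g)\}+o(d).\tag{S.11}$$
For $T\ge\sup\Psi$, each summand is at most $\kappa^{\rm data}$, as required.

**4. Part (b) for the other statistics: populations.** If the power is at most $\beta$, the sample satisfies (S.11) with probability at least $1-\beta$. Lemma 2 and (S.1) then give $\frac83n\Delta(p)^2\le\{\kappa^{(T)}+o(1)\}d$, where
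$$\kappa^{(T)}=\sup_{\mu>0,\ \nu\ge0}\{\Psi(\mu)-E\phi^T(Y_\nu,\mu)\}\ge\kappa^{\rm pop}\ge0 .$$

It remains to show that $\kappa^{(T)}\to\kappa^{\rm pop}$ as $T\to\infty$. Choose $(\mu_T,\nu_T)$ within $1/T$ of the supremum. The differences $2(\sqrt{\nu_T}-\sqrt{\mu_T})$ are bounded, since otherwise (P1) would make the subtracted expectations unbounded. Pass to a subsequence on which these differences converge to some $s$ and $\mu_T$ converges in $[0,\infty]$.

- If $\mu_T\to0$, then $\Psi(\mu_T)\to0$.
- If $\mu_T\to\mu\in(0,\infty)$, then $\nu_T$ tends to a finite $\nu$. By Fatou's lemma, the subtracted expectation has lower limit at least $E\phi(Y_\nu,\mu)$.
- If $\mu_T\to\infty$, then $\Psi(\mu_T)\to1$. By (P2), the central limit theorem and Fatou's lemma, the subtracted expectation has lower limit at least $1+s^2$.

In each case the limit of the decreasing quantity $\kappa^{(T)}$ is at most $\kappa^{\rm pop}$.

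The upper bound in (c) is trivial. ∎

## S.5 Proof of Theorem 1: lower bounds

Start from a population $p^0$ on a fixed number of *common* alleles, with positive allele proportions $\theta^0$. Add $R$ *rare* alleles. Given $\mu>0$ and $\nu\ge0$, put $\tau=\nu/\mu$ and $\varepsilon=R\sqrt{\mu/(2n)}$. For small $\varepsilon$, define $p$ as the following mixture.

| Probability | Genotype |
|---|---|
| $1-2\varepsilon+\tau\varepsilon^2$ | drawn from $p^0$ |
| $2\varepsilon(1-\tau\varepsilon)$ | a common allele drawn from $\theta^0$ and an independent uniform rare allele |
| $\tau\varepsilon^2$ | two independent uniform rare alleles |

The common alleles have proportions $(1-\varepsilon)\theta^0$, and each rare allele has proportion $\varepsilon/R$. Write $\nu_g=np_g$ and $\mu_g=nq_g(\theta(p))$. On a cell with two distinct rare alleles, these equal $\nu$ and $\mu$. For fixed $\tau$,
$$\Delta(p)=(1-\varepsilon)^2\Delta(p^0)+O(\varepsilon^2).\tag{S.12}$$

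We treat two kinds of data together. For the population radius, the data are a random sample from $p$. For the data radius, we take $\nu$ to be an integer and round the entries of $np$ up or down, keeping the total equal to $n$. Only $O(r)$ entries need rounding.

We always use the construction with $d=O(n)$. In both cases, then:

- $\Delta=\Delta(p)+O_P(n^{-1/2})$;
- each common allele or genotype proportion is within $O_P(n^{-1/2})$ of its population value;
- both sums in the first inequality of (S.5), evaluated on the data, are $O_P(r)$.

**Lemma 6.** *Take $p^0=p^{(t)}$ from (S.2), with $\tau$ fixed and $t,\varepsilon$ below a small constant. For every $\lambda>-1$, the cells containing a common allele contribute to $S_\lambda$ at most*
$$nt^2+Cn(t+\varepsilon)^3+O_P(r+t\sqrt n),$$
*where $C$ depends only on $\lambda$ and $\tau$.*

*Proof.* On the three cells with two common alleles,
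$$n_g/m_g-1=\pm t+O(\varepsilon^2)+O_P(n^{-1/2}).$$
Since $f_\lambda(1+y)=y^2+O(|y|^3)$ and $\sum m_g\le n$, their contribution obeys the stated bound.

A cell with common allele $i$ and rare allele $j$ has $n_g\le a_j=2nm_g/a_i$. With probability tending to one, the ratios $n_g/m_g$ on these cells are therefore bounded, and $\phi_\lambda\le C(\sqrt{n_g}-\sqrt{m_g})^2$. Summing over these $2R$ cells, we have
$$\sum(\sqrt{n_g}-\sqrt{\nu_g})^2=O_P(r),\qquad\sum(\sqrt{\mu_g}-\sqrt{m_g})^2=O_P(r).$$
Also $\nu_g/\mu_g=1+O(\varepsilon)$ and $\sum\mu_g\le2n\varepsilon$, so $\sum(\sqrt{\nu_g}-\sqrt{\mu_g})^2\le Cn\varepsilon^3$. The triangle inequality finishes the proof. ∎

**1. Examples with p-values tending to one.** Let $\bar\phi=\phi(\nu,\mu)$ for rounded data and $\bar\phi=E\phi(Y_\nu,\mu)$ for samples. Fix $\mu,\nu$ and $x>0$ with
$$x+\bar\phi<\Psi(\mu).\tag{S.13}$$
Take $R=r-2$, $p^0=p^{(t)}$ and $t^2=xd/n$. Suppose that $d/n\le\gamma$, where $\gamma$ is a small constant.

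There are $O(\sqrt n)$ rare alleles, each with expected count $\sqrt{2n\mu}$. By Chernoff's bound, or directly for rounded data, $m_g/\mu_g\to1$ in probability uniformly over the cells with two rare alleles.

These cells contribute $d\bar\phi+o_P(d)$ to $S$. This is immediate for rounded data. For samples, apply Lemma 2 to $\phi^T$. The truncation error in a cell is at most $C(1+n_g^4)/T$ by (P1), and this bound has mean $O(1/T)$. Adding Lemma 6, and using (S.3) for $L$, we obtain
$$S\le d\{x+\bar\phi+C\sqrt\gamma+o_P(1)\}.$$
In either simulation experiment, Lemma 2 gives
$$S^*\ge d\,E\phi^T(Y_\mu,\mu)-o_P(d).\tag{S.14}$$
Choose $T$ large and $\gamma$ small. By (S.13), both p-values then tend to one, in probability for samples. By (S.12),
$$\Delta(p)^2=\tfrac38x\,(d/n)\{1+O(\sqrt{d/n})\}.$$

When $d=o(n)$, optimizing over (S.13) proves the lower bound in (b) for all statistics other than $X^2$. For $X^2$ we have $\Psi(\mu)=1$ and $\phi(0,\mu)=\mu$, so every $x<1$ is allowed.

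**2. Part (a) and Corollary 1.** As $\mu\to0$, every classic score has $\phi(0,\mu)\to0$ and $\liminf\phi(1,\mu)>0$. For all small $\mu$, therefore,
$$\Psi(\mu)-\phi(0,\mu)\ge\mu e^{-\mu}\phi(1,\mu)-\mu\,\phi(0,\mu)>0 .$$
Thus $0<\kappa^{\rm pop}\le\kappa^{\rm data}\le\sup\Psi<\infty$ for the statistics other than $X^2$. Moreover, with $\nu=0$, one choice of $\mu,x,\gamma$ works in step 1 for any given finite family of classic statistics.

If $d>\gamma n$, use only the largest number $r'$ of alleles with $r'(r'+1)/2\le\gamma n$. This proves the lower bound in (a). Together with (1), it also proves the first statement of Corollary 1. The second statement follows from the upper bound in (a), applied at every level $\alpha$, and from (S.1).

**3. The constant for Pearson's statistic.** Let $d=o(n)$ and $0<x<x'<-1/\log(1-\alpha)$. Keep $R=r-2$ and $p^0=p^{(t)}$, and take
$$\nu=0,\qquad \mu=1/(x'd),\qquad t^2=xd/n .$$
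Now $\varepsilon^2=O(1/n)$. The cells with two rare alleles are empty, and their model counts total $O_P(1)$. Lemma 6 gives $X^2\le\{x+o_P(1)\}d$, while $\Delta(p)^2\sim\frac38xd/n$.

Each rare allele has expected count $\bar a=\sqrt{2n\mu}\to\infty$. Apply (S.5) to the data, and once more in the plain experiment. In either experiment the simulated counts satisfy
$$\sum_{j\text{ rare}}(\sqrt{A_j}-\sqrt{\bar a})^2=O_P(r).$$
For fixed $\eta>0$, all but $o_P(r)$ rare alleles therefore have $|A_j/\bar a-1|\le\eta$. These alleles form $d-o_P(d)$ heterozygous cells, each with $(1-\eta)^2\mu\le M_g\le(1+\eta)^2\mu$.

Condition on $(A_j)$ and apply Lemma 4(i) with $w_g=1$. At least one of these cells is occupied with probability at least
$$1-\exp\{-(1-\eta)^2/x'\}-o_P(1).$$
An occupied cell contributes at least $\{1-o(1)\}x'd/(1+\eta)^2$ to $S^*$. For small $\eta$, this contribution exceeds the observed $X^2$ and the probability exceeds $\alpha$. So $P_S>\alpha$ with probability tending to one. Together with step 1, this gives the constant $\kappa_\alpha$ and completes (b).

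**4. Part (c).** Fix any $p^0$, small numbers $\varepsilon_0$ and $\mu$, and $\nu=0$. Use only $R=\lfloor\varepsilon_0\sqrt{2n/\mu}\rfloor$ rare alleles, which is possible because $d/n\to\infty$. The number of cells in use is $d'\sim n\varepsilon_0^2/\mu$.

With probability tending to one, all ratios $n_g/m_g$ are bounded by a constant depending only on $p^0$. Hence $S\le C_0n$, with $C_0$ independent of $\mu$. For $L$, use $\phi_L(x,m)\le\phi_0(x,m)+2x$ here.

Apply (S.14) with $d'$ in place of $d$ and $T=\phi(1,\mu)$. It gives
$$S^*\ge n\varepsilon_0^2e^{-\mu}\phi(1,\mu)-o_P(n).$$
For the statistics in (c), $\phi(1,\mu)\to\infty$ as $\mu\to0$. A small enough $\mu$ therefore makes the p-values tend to one. By (S.12), $\liminf\rho\ge\Delta(p^0)-C\varepsilon_0$. Since $p^0$ and $\varepsilon_0$ are arbitrary, (c) follows. ∎

## S.6 Proofs of Propositions 1 and 2

*Proof of Proposition 1.* Put $c_\lambda=2/\{\lambda(\lambda+1)\}$, and fix $K>1$. If $x/m\le K$, then $\phi_\lambda\le C_KQ$. If $x/m>K$, then $x\ge1$ and
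$$\phi_\lambda\le c_\lambda x(x/m)^\lambda\le c_\lambda(1-1/K)^{-2\lambda}Q^\lambda .$$
For each $\eta>0$, every data set therefore satisfies
$$S_\lambda\le(c_\lambda+\eta)(X^2)^\lambda+C_\eta X^2 .$$
By Lemma 4, $P_S>\alpha$ implies $S_\lambda\le\{c_\lambda+o(1)\}(\kappa_\alpha d)^\lambda=o(n)$. Since $f_\lambda(y)\ge c(\sqrt y-1)^2$, (S.9) gives $\Delta\to0$. Lemma 5, applied to all alleles, and (S.1) now give the upper bound.

For the lower bound, repeat step 3 of Section S.5 with $t^2=c_\lambda(xd)^\lambda/n$. Lemma 6 gives $S_\lambda\le\{c_\lambda+o_P(1)\}(xd)^\lambda$. An occupied rare cell contributes at least $\phi_\lambda(1,M_g)\sim c_\lambda M_g^{-\lambda}$, which is larger for small $\eta$. The rest of the argument is unchanged. ∎

*Proof of Proposition 2.* We have $m_{11}=4R/3$ and $m_{1k}=4/3$. Hence $\Delta\ge1/9$, and (1) gives the statement about $F$.

Let $\mathcal W$ be the set of cells with two rare alleles. In either experiment $A_1/n\to4/3$ in probability, and Section S.2 gives $N_{11}=M_{11}+O_P(\sqrt n)$. Consequently $\sum_{\mathcal W}N_g=n-A_1+N_{11}$ and $\sum_{\mathcal W}M_g$ both equal $n/9+o_P(n)$.

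Each rare allele has $\mathrm{pr}(A_j\ge l)\le2^l/l!$. With probability tending to one, all rare allele counts are therefore at most $\log n$, and $M_g\le(\log n)^2/n$ on $\mathcal W$.

Suppose that $\lambda\ge0$. Then $f_\lambda(y)/y\to\infty$, so the occupied cells of $\mathcal W$ force $S^*/n\to\infty$ in probability. The observed statistic is $O(n)$, because $n_g/m_g\le3/2$. The p-values thus tend to one. The same follows for $L$, since $|2L-G^2|\le2n$ on every data set.

Suppose that $-1<\lambda<0$, and put $s=1+\lambda$. Then $S_\lambda$ is a decreasing function of $n^{-1}\sum_gn_g^sm_g^{1-s}$. The observed value of this quantity is
$$\tfrac49\{(3/4)^s+(3/2)^s\}\ge\tfrac89(9/8)^{s/2}>\tfrac89 .$$
In the simulation, $\mathcal W$ contributes at most $\max_{\mathcal W}M_g^{1-s}=o_P(1)$. By Hölder's inequality, the other cells contribute at most $8/9+o_P(1)$. So these p-values also tend to one. ∎
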